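# Raulot's bound for the first Dirac eigenvalue without the positive mass theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Raulot proved that the first Dirac eigenvalue of a star-shaped, mean-convex Euclidean hypersurface of positive scalar curvature is at most half its average mean curvature, with equality only for round spheres. We prove this theorem, in all dimensions and with its equality case, by a continuity argument on a closed manifold. The proof uses no inverse curvature flow, asymptotically flat extension, boundary value problem or positive mass theorem.

## 1. Introduction

Let $\Sigma^m\subset\mathbb R^{m+1}$ be a smooth, closed, connected, embedded hypersurface with outward unit normal $\nu$. Write $A=d\nu$ for its shape operator, $H=\operatorname{tr}A$ for its mean curvature and $R=H^2-|A|^2$ for its scalar curvature.

We call $\Sigma$ *admissible* if it is mean-convex and $R>0$. This is equivalent to $H>|A|$, and it forces $m\ge2$. As usual, *star-shaped* means that $\Sigma$ is a smooth radial graph about some origin, so that $\langle x,\nu\rangle>0$. Remark 1 covers the weaker condition $\langle x,\nu\rangle\ge0$.

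**Theorem 1** (Raulot [Ra, Theorem 1.1]). *If $\Sigma$ is admissible and star-shaped, the first nonnegative eigenvalue of its extrinsic Dirac operator $D$ satisfies*
$$\lambda_1\le\frac1{2|\Sigma|}\int_\Sigma H .$$
*Equality holds if and only if $\Sigma$ is a round sphere.*

### Previous work

For these hypersurfaces, Theorem 1 improves Bär's bound $\lambda_1^2\le\frac1{4|\Sigma|}\int H^2$ from [B1]. The only previous proof I know is Raulot's. It builds a scalar-flat asymptotically flat manifold with boundary $\Sigma$, and rests on four results:

1. long-time existence and convergence of the fully nonlinear flow with speed $H/R$, due to Gerhardt [Ge] and Urbas [Ur];
2. the construction of quasi-spherical metrics along that flow by Eichmair, Miao and Wang [EMW];
3. the construction of a quasi-spherical end by Bartnik [Ba] and Shi and Tam [ST], with its decay estimates and the identification of its ADM mass;
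4. Herzlich's positive mass theorem with boundary [He], extended to metrics with a corner by means of [BC].

For the related problem of bounding the total mean curvature of a fill-in, two recent papers avoid asymptotically flat extensions. Bär [B2] obtains a bound with a nonsharp constant, and Mondal and Yau [MY] treat a perturbative class of data. Neither result gives Theorem 1.

### What is new

For a smooth function $h>0$ on $\Sigma$, let $\lambda(\Sigma,h)$ be the least positive $\lambda$ for which $D\varphi=\lambda h\varphi$ has a nonzero solution. We prove a weighted statement, which is better suited to a continuity argument.

**Theorem 2.** *If $\Sigma$ is admissible and star-shaped, then for every smooth $h>0$,*
$$\lambda(\Sigma,h)\int_\Sigma h\le\frac12\int_\Sigma H.\tag{1}$$
*If equality holds, then $h$ is a constant multiple of $H$.*

On a round sphere, (1) follows from one test spinor (§3). An explicit interpolation moves $\Sigma$ outward to a round sphere (§4). We carry the weight along, and completing a square shows that a counterexample would remain a counterexample (§§5–6).

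This removes items 1, 3 and 4 altogether. Of item 2 we keep one scalar parabolic equation on the time interval $[0,1]$. It is the equation of [Ba, ST, EMW] with one term halved, and the monotone quantity $\int(h-H)$ is that of Shi and Tam. We prove what we need about both.

Weighted Dirac eigenvalues were used in this subject by Hijazi and Montiel [HM]. The use of a high power of the gauge function in §4 comes from the theory of Hessian equations; see Xiao [Xi] and [Zh, §2.3].

Apart from basic hypersurface and spin geometry and linear elliptic theory on closed manifolds, we use only the following textbook fact. It follows from short-time existence and the parabolic Hölder and Schauder estimates [LSU, Chapters IV–V].

**Continuation principle.** Let $\Delta_t$, $0\le t\le1$, be the Laplacians of a smooth family of metrics on a closed manifold $M$. Let $a>0$ and $f$ be smooth on $M\times[0,1]\times(0,\infty)$. For smooth positive initial data, the equation
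$$\partial_tu=a(x,t,u)\Delta_tu+f(x,t,u)$$
has a smooth positive solution for a short time. The solution extends to $[0,1]$ if it stays between two positive constants on its interval of existence.

## 2. Basic formulas

A spinor on $\Sigma$ is a function with values in the spinor module of $\mathbb R^{m+1}$. We write $\langle\cdot,\cdot\rangle$ for the real part of the Hermitian product. Clifford multiplication is skew-adjoint and satisfies $X\cdot X\cdot\varphi=-|X|^2\varphi$. Our Laplacian is $\Delta=\operatorname{div}\operatorname{grad}$.

For tangent vectors $X$ put $c(X)=\nu\cdot X\cdot$. This is again skew-adjoint, with square $-|X|^2$. In an orthonormal tangent frame $e_i$, the spin connection and Dirac operator of $\Sigma$ are
$$\nabla_X=\partial_X-\tfrac12c(AX),\qquad D=\sum_i c(e_i)\nabla_{e_i}=P+\tfrac12H,\qquad P:=\sum_i c(e_i)\partial_{e_i}.\tag{2}$$
The operator $D$ is elliptic and self-adjoint, anticommutes with $\nu\cdot$, and satisfies the Lichnerowicz formula $D^2=\nabla^*\nabla+R/4$; see [B1, HMZ].

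If $R>0$, it follows that $h^{-1}D$ is invertible and self-adjoint in $L^2(h\,d\sigma)$, with symmetric spectrum. Its inverse therefore has norm $1/\lambda(\Sigma,h)$.

If $2D\varphi=h\varphi$, then $D^2\varphi=\frac12c(\operatorname{grad}h)\varphi+\frac14h^2\varphi$. The Lichnerowicz formula then gives
$$\Delta|\varphi|^2=2|\nabla\varphi|^2+\tfrac12(R-h^2)|\varphi|^2.\tag{3}$$

An *expanding family* is a smooth nested family of hypersurfaces $\Sigma_t$ with outward normal speed $\eta>0$. We identify its members along the normal trajectories. The usual variation formulas $\partial_t\,d\sigma=\eta H\,d\sigma$ and $\partial_tH=-\Delta\eta-|A|^2\eta$ give
$$\partial_t(H\,d\sigma)=(-\Delta\eta+R\eta)\,d\sigma.\tag{4}$$

For a spinor $\varphi$ independent of $t$, we also have
$$\frac d{dt}\int_{\Sigma_t}\langle P\varphi,\varphi\rangle=\int_{\Sigma_t}\eta\,\big(|d\varphi|^2-|P\varphi|^2\big).\tag{5}$$
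This is the flat spinorial Reilly formula [HMZ] in differentiated form. To check it, regard $\varphi$ as a function on the region swept out by the family, so that $\partial_\nu\varphi=0$. Let $\mathcal D=\sum_j\epsilon_j\cdot\partial_j$ be the Euclidean Dirac operator, where $\epsilon_j$ is the standard basis. Then $\nu\cdot\mathcal D\varphi=P\varphi$ and $\mathcal D^2=-\sum_j\partial_j^2$. Hence the vector field with components $W_j=\langle\epsilon_j\cdot\mathcal D\varphi+\partial_j\varphi,\varphi\rangle$ satisfies
$$\langle W,\nu\rangle=\langle P\varphi,\varphi\rangle,\qquad \operatorname{div}W=|d\varphi|^2-|\mathcal D\varphi|^2=|d\varphi|^2-|P\varphi|^2 .$$
The divergence theorem gives (5).

## 3. The round sphere

**Lemma 1.** *On a round sphere, (1) holds for every $h>0$, and $\lambda_1=H/2$.*

*Proof.* By scaling we may take the unit sphere, where $H=m$. On concentric spheres of radius $r$, the integral $\int\langle P\varphi,\varphi\rangle$ is proportional to $r^{m-1}$. So (5) and polarization give $(m-1)P=-\Delta-P^2$. Since $D=P+m/2$, this says
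$$D(D-1)=L,\qquad L:=-\Delta+\tfrac14m(m-2).$$
An eigenvalue $\lambda>0$ of $D$ therefore satisfies $(\lambda-\frac m2)(\lambda+\frac{m-2}2)\ge0$. Constant spinors have eigenvalue $m/2$, so $\lambda_1=m/2$.

Let $\bar h$ be the average of $h$. Since $m\ge2$, the operator $L$ is positive on functions of mean zero. Thus $Lv=h-\bar h$ has a real solution $v$ of mean zero. Take a constant unit spinor $\psi$ and set
$$\varphi=\tfrac2m\bar h\,\psi+(D-1)(v\psi).$$
Then $D\varphi=h\psi$. Since $\langle c(\operatorname{grad}v)\psi,\psi\rangle=0$, we also have $\langle\varphi,\psi\rangle=\frac2m\bar h+\frac{m-2}2v$. As $\varphi=(h^{-1}D)^{-1}\psi$, we obtain
$$\frac1{\lambda(\Sigma,h)}\int h\ \ge\ \int h\langle\varphi,\psi\rangle=\frac{2\bar h}m\int h+\frac{m-2}2\int vLv\ \ge\ \frac{2\bar h}m\int h .$$
Thus $\lambda(\Sigma,h)\,\bar h\le m/2$, which is (1). ∎

## 4. Moving the hypersurface to a sphere

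**Lemma 2.** *If $\Sigma$ is admissible and star-shaped, there is an expanding family of admissible hypersurfaces $\Sigma_t$, $0\le t\le1$, such that $\Sigma_0=\Sigma$ and $\Sigma_1$ is a round sphere.*

*Proof.* For a symmetric bilinear form $B$, put $\tau(B)=\operatorname{tr}B-|B|$. Admissibility means $\tau(A)>0$. Adding a positive semidefinite form $C$ does not decrease $\tau$, because $|C|\le\operatorname{tr}C$.

Let $F$ be the smooth positive function on $\mathbb R^{m+1}\setminus\{0\}$ that is homogeneous of degree one and equals $1$ on $\Sigma$. We claim that, for some $k\ge2$,
$$\tau\big(\operatorname{Hess}_x(F^k)|_E\big)>0\quad\text{for all }x\ne0\text{ and all linear hyperplanes }E.\tag{6}$$
By homogeneity it suffices to take $x\in\Sigma$. There the form in (6) equals $kB_k$, where
$$B_k=\big(\operatorname{Hess}F+(k-1)\,dF\otimes dF\big)\big|_E .$$

If $E=T_x\Sigma$, then $B_k=|dF|A$, so $\tau(B_k)>0$.

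Otherwise, let $E'=E\cap T_x\Sigma$, and let $e\in T_x\Sigma$ be a unit vector orthogonal to $E'$. Extend an orthonormal basis of $E'$ to one of $E$. Only the last diagonal entry of $B_k$ depends on $k$, and it tends to $+\infty$. Hence
$$\lim_{k\to\infty}\tau(B_k)=\operatorname{tr}\big(\operatorname{Hess}F|_{E'}\big)=|dF|\big(H-\langle Ae,e\rangle\big)>0 .$$

So the open sets $\{(x,E):\tau(B_k)>0\}$ cover the compact space $\Sigma\times\mathbb{RP}^m$. They increase with $k$, so one of them is the whole space. This proves (6).

Choose $r>\max_\Sigma|x|$ and define
$$G_t=(1-t)F^k+t\,(|x|/r)^k,\qquad \Sigma_t=\{G_t=1\}.$$
Each $G_t$ is positive and homogeneous of degree $k$, so the $\Sigma_t$ form a smooth family of radial graphs. Since $|x|/r<F$, the normal speed $\eta=-\partial_tG_t/|dG_t|$ is positive. The second fundamental form of $\Sigma_t$ is $|dG_t|^{-1}\operatorname{Hess}G_t|_{T\Sigma_t}$. By (6) and the convexity of $|x|^k$, the hypersurface $\Sigma_t$ is admissible for $t<1$. Finally, $\Sigma_1$ is the sphere of radius $r$. ∎

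## 5. Moving the weight

Fix an expanding family of admissible hypersurfaces $\Sigma_t$, $0\le t\le 1$.

**Lemma 3.** *Every smooth positive function on $\Sigma_0$ extends to a smooth positive function $h$ on the family such that, with $u=\eta H/h$,*
$$\partial_t\big((h-H)\,d\sigma\big)=\Big(\Delta(\eta-u)+\frac{R(u-\eta)^2}{4u}\Big)\,d\sigma.\tag{7}$$

*Proof.* By (4), equation (7) is equivalent to
$$\partial_t(h\,d\sigma)=\Big(-\Delta u+\frac{R(u+\eta)^2}{4u}\Big)\,d\sigma.$$
Define $b$ by $\partial_t(\eta H\,d\sigma)=b\,d\sigma$ and substitute $h=\eta H/u$. The equation becomes
$$\eta H\,\partial_tu=u^2\Delta u+u\Big(b-\tfrac14R(u+\eta)^2\Big).$$

Since $R>0$, at a spatial maximum of $u$ we have $\partial_tu\le Cu$, where $C=\max\big(|b|/(\eta H)\big)$. The maximum principle gives $u\le e^C\max u(\cdot,0)$.

The last bracket in the equation is therefore bounded. So at a spatial minimum we have $\partial_tu\ge-C'u$ for a fixed $C'\ge 0$, which gives $u\ge e^{-C'}\min u(\cdot,0)$. The continuation principle now applies. ∎

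For this $h$, consider the symmetric bilinear forms
$$Q_t(\varphi,\chi)=\int_{\Sigma_t}\langle(2D-h)\varphi,\chi\rangle=\int_{\Sigma_t}\Big(2\langle P\varphi,\chi\rangle-(h-H)\langle\varphi,\chi\rangle\Big).$$
Write $\dot Q_t$ for the derivative in $t$ with $\varphi$ and $\chi$ held fixed. The next computation takes the place of the positive mass theorem.

**Lemma 4.** *Suppose that, at some time $t$, we have $h\not\equiv H$ and $2D\varphi=h\varphi$ with $\varphi\not\equiv0$. Then $\dot Q_t(\varphi,\varphi)>0$.*

*Proof.* Put $s=h/H=\eta/u$ and $\alpha=d\varphi-\nabla\varphi$. By (2),
$$P\varphi=\tfrac12(s-1)H\varphi,\qquad|\alpha|^2=\tfrac14(H^2-R)|\varphi|^2 .$$
Formulas (5) and (7) and an integration by parts give
$$\dot Q_t(\varphi,\varphi)=\int u\Big(2s|\nabla\varphi+\alpha|^2-\tfrac12s(1-s)^2H^2|\varphi|^2+(1-s)\Delta|\varphi|^2-\tfrac14(1-s)^2R|\varphi|^2\Big).$$
Insert (3) and complete the square:
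$$2s|\nabla\varphi+\alpha|^2+2(1-s)|\nabla\varphi|^2=2|\nabla\varphi+s\alpha|^2+2s(1-s)|\alpha|^2 .$$
The terms other than $2|\nabla\varphi+s\alpha|^2$ add up to $|\varphi|^2$ times
$$\tfrac12s(1-s)(H^2-R)-\tfrac12s(1-s)^2H^2+\tfrac12(1-s)(R-s^2H^2)-\tfrac14(1-s)^2R .$$
The multiples of $H^2$ cancel, leaving $\frac14(1-s)^2R$. Therefore
$$\dot Q_t(\varphi,\varphi)=\int u\Big(2|\nabla\varphi+s\alpha|^2+\tfrac14(1-s)^2R|\varphi|^2\Big)\ge0 .$$

Suppose this integral vanishes. Then $(1-s)\varphi=0$, and hence $(1-s)\alpha=0$. It follows that $d\varphi=\nabla\varphi+s\alpha=0$. So $\varphi$ is a nonzero constant and $s\equiv1$, contrary to $h\not\equiv H$. ∎

## 6. Proofs of the theorems

**Proof of Theorem 2.** Multiplying $h$ by a positive constant does not change the left side of (1), so we may assume $\lambda(\Sigma,h)=\frac12$. We must show that $\int h<\int H$ unless $h\equiv H$. Suppose instead that
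$$\int_\Sigma h\ge\int_\Sigma H\qquad\text{and}\qquad h\not\equiv H .$$

Take the family of Lemma 2 and extend $h$ by Lemma 3. By (7), the derivative of $\int_{\Sigma_t}(h-H)$ is nonnegative, and it is positive at $t=0$. Hence
$$\int_{\Sigma_t}h>\int_{\Sigma_t}H\qquad\text{for }0<t\le1 .\tag{8}$$
In particular, $h\not\equiv H$ at every time.

Put $\ell(t)=2\lambda(\Sigma_t,h)-1$, so that $\ell(0)=0$. The operators $h^{-1}D$ form a smooth family of invertible elliptic operators on a fixed closed manifold, so $\ell$ is continuous. We claim that
$$\ell(t_0)=0\quad\Longrightarrow\quad\frac{\ell(t)}{t-t_0}>0\ \text{ for all }t\ne t_0\text{ near }t_0 .\tag{9}$$

If not, choose $t_j\to t_0$ at which this quotient is nonpositive. Let $\varphi_j$ be an eigenspinor for $\lambda(\Sigma_{t_j},h)$ with $\int_{\Sigma_{t_j}}h|\varphi_j|^2=1$. By elliptic estimates, a subsequence converges in $C^1$ to a normalized solution $\varphi$ of $2D\varphi=h\varphi$ at time $t_0$. Since $Q_{t_0}(\varphi_j,\varphi)=0$,
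$$\frac{\ell(t_j)}{t_j-t_0}\int_{\Sigma_{t_j}}h\langle\varphi_j,\varphi\rangle=\frac{Q_{t_j}(\varphi_j,\varphi)-Q_{t_0}(\varphi_j,\varphi)}{t_j-t_0}\ \longrightarrow\ \dot Q_{t_0}(\varphi,\varphi).$$
The integral on the left tends to $1$, and the limit on the right is positive by Lemma 4. This contradiction proves (9).

By (9), $\ell$ is positive just after $t=0$. It cannot have a first positive zero, since by (9) it would be negative just before that zero. Hence $\lambda(\Sigma_1,h)>\frac12$. Together with (8), this contradicts Lemma 1 on the round sphere $\Sigma_1$. ∎

**Proof of Theorem 1.** Since $D$ is invertible, $\lambda_1=\lambda(\Sigma,1)$. So Theorem 2 with $h=1$ gives the inequality. Round spheres give equality by Lemma 1.

Conversely, equality forces $H$ to be constant, by Theorem 2. We finish with Jellett's classical argument. Let $p=\langle x,\nu\rangle>0$. Differentiating $|\Sigma|$ and $\int H$ under dilations, whose normal speed is $p$, and using (4), we get Minkowski's formulas
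$$\int pH=m|\Sigma|,\qquad\int pR=(m-1)\int H.$$
For constant $H$ they give
$$\int p\,\Big|A-\frac Hm\operatorname{Id}\Big|^2=\int p\Big(\frac{m-1}mH^2-R\Big)=0 .$$
Thus $\Sigma$ is totally umbilic, and hence a round sphere. ∎

## 7. Two remarks

**Remark 1 (weak star-shapedness).** Both theorems remain true if we assume only $\langle x,\nu\rangle\ge0$. For small $\varepsilon>0$, the parallel hypersurfaces $x+t\varepsilon\nu$, $0\le t\le1$, form an admissible expanding family. The last one has $\langle x,\nu\rangle\ge\varepsilon$, so it is star-shaped. Repeat the proof of Theorem 2 with this family, using Theorem 2 in place of Lemma 1 at $t=1$. For the equality case of Theorem 1, use Alexandrov's theorem that a closed connected embedded hypersurface of constant mean curvature is a round sphere.

**Remark 2 (the Shi–Tam inequality).** Let $\Sigma$ be admissible and star-shaped, with induced metric $\gamma$. By conformal covariance, $\lambda(\Sigma,h)$ is the first Dirac eigenvalue of $h^2\gamma$. Suppose $(\Sigma,\gamma)$ is the boundary of a compact connected spin manifold of nonnegative scalar curvature, and has mean curvature $h>0$ there. Hijazi and Montiel [HM] proved that this eigenvalue is then at least $\frac12$. Since $\Sigma$ has only one spin structure, Theorem 2 gives
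$$\int_\Sigma h\le\int_\Sigma H.$$
This recovers the inequality of [ST, EMW] for spin manifolds with connected boundary, without constructing an asymptotically flat end.

## References

[B1] C. Bär, *Extrinsic bounds for eigenvalues of the Dirac operator*, Ann. Global Anal. Geom. 16 (1998), 573–596.

[B2] C. Bär, *Upper bound for the total mean curvature of spin fill-ins*, arXiv:2601.06713.

[Ba] R. Bartnik, *Quasi-spherical metrics and prescribed scalar curvature*, J. Differential Geom. 37 (1993), 31–71.

[BC] R. Bartnik and P. Chruściel, *Boundary value problems for Dirac-type equations*, J. Reine Angew. Math. 579 (2005), 13–73.

[EMW] M. Eichmair, P. Miao and X. Wang, *Extension of a theorem of Shi and Tam*, Calc. Var. Partial Differential Equations 43 (2012), 45–56.

[Ge] C. Gerhardt, *Flow of nonconvex hypersurfaces into spheres*, J. Differential Geom. 32 (1990), 299–314.

[He] M. Herzlich, *A Penrose-like inequality for the mass of Riemannian asymptotically flat manifolds*, Comm. Math. Phys. 188 (1997), 121–133; and *Minimal surfaces, the Dirac operator and the Penrose inequality*, Sémin. Théor. Spectr. Géom. 20 (2002), 9–16.

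[HM] O. Hijazi and S. Montiel, *A holographic principle for the existence of parallel spinor fields and an inequality of Shi–Tam type*, Asian J. Math. 18 (2014), 489–506.

[HMZ] O. Hijazi, S. Montiel and X. Zhang, *Dirac operator on embedded hypersurfaces*, Math. Res. Lett. 8 (2001), 195–208.

[LSU] O. Ladyženskaja, V. Solonnikov and N. Ural'ceva, *Linear and Quasi-linear Equations of Parabolic Type*, Amer. Math. Soc., 1968.

[MY] P. Mondal and S.-T. Yau, *Compact proof of the positivity of quasi-local masses for a class of initial data*, arXiv:2609.17361.

[Ra] S. Raulot, *Total mean curvature and first Dirac eigenvalue*, SIGMA 19 (2023), 029; arXiv:2210.13037.

[ST] Y. Shi and L.-F. Tam, *Positive mass theorem and the boundary behaviors of compact manifolds with nonnegative scalar curvature*, J. Differential Geom. 62 (2002), 79–125.

[Ur] J. Urbas, *On the expansion of starshaped hypersurfaces by symmetric functions of their principal curvatures*, Math. Z. 205 (1990), 355–372.

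[Xi] L. Xiao, *Generalized Minkowski inequality via degenerate Hessian equations on exterior domains*, arXiv:2207.05673.

[Zh] Z. Zhang, *Exterior Serrin rigidity for the homogeneous $k$-Hessian equation*, arXiv:2609.03339.
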